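\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pardeg}{pardeg}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Eb}{E_\bullet}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Ugen}{\mathrm{U}^{\mathrm{gen}}}

\title{Hecke pencils and parabolic bundles on an elliptic curve}
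\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarenga, Kaur and Loray showed that the two moduli spaces of stable rank
$3$ parabolic bundles with trivial determinant on an elliptic curve with one
marked point are both $\PP(T\PP^2)$, and that the wall-crossing map between
them is an isomorphism. We give a short proof, with no case distinction on the
underlying bundle and no local computation. A parabolic bundle determines, by
Hecke modification, a pencil of degree $3$ divisors with a marked member, and
this one construction identifies both moduli spaces with the flag variety of a
plane. We also recover their Torelli theorem and their description of the
automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic bundle on a pointed curve, in the sense of Mehta and Seshadri
\cite{MS}, is a vector bundle with a weighted flag in the fiber over each
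marked point. On an elliptic curve, the work of Atiyah \cite{At} and Tu
\cite{Tu} makes it possible to describe some moduli spaces of parabolic
bundles explicitly. This was done in rank $2$ by Fern\'andez Vargas \cite{FV}
and Boozer \cite{Bo}, among others, and in rank $3$ with one marked point by
Alvarenga, Kaur and Loray \cite{AKL}. The purpose of this article is to give a
simpler proof of the main theorem of \cite{AKL}, which is Theorem \ref{thmA}
below. We then deduce the other two theorems of that paper.

\subsection{The geometry of the two moduli spaces}
Let $X$ be a complex elliptic curve and $p\in X$. Consider rank $3$ bundles on
$X$ with trivial determinant and a full flag at $p$. There are two chambers of
weights, and hence two moduli spaces $M^-$ and $M^+$ (see Section
\ref{sec:chambers}). Write $\Ugen$ for the locus of parabolic bundles that are
stable in both chambers, and $\Sigma^\pm=M^\pm\setminus\Ugen$. Forgetting the
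flag gives morphisms $\Pi^\pm$ from $M^\pm$ to the moduli space of semistable
bundles, which Tu identified with the projective plane $|3p|$.

\begin{THM}[\cite{AKL}]\label{thmA}\leavevmode
\begin{enumerate}
\item The locus $\Ugen$ is open and dense in $M^\pm$. Its identity map extends
to an isomorphism $\Psi:M^-\to M^+$, which restricts to an isomorphism
$\Sigma^-\to\Sigma^+$.
\item The morphism $\Pi^\pm:M^\pm\to|3p|$ is a locally trivial $\PP^1$-bundle,
isomorphic to $\PP(T\PP^2)\to\PP^2$.
\item The restriction of $\Pi^\pm$ to $\Sigma^\pm$ is a finite cover of degree
$3$, branched over a sextic with nine cusps.
\end{enumerate}
\end{THM}

The proof in \cite{AKL}, the only earlier one that we know, divides the
semistable bundles into six types and finds the degree $0$ subbundles and the
automorphisms of each. The fibers of $\Pi^\pm$ are then computed type by type.
An isomorphism with $\PP(T\PP^2)$ is defined by cross-ratios away from the
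sextic, and is extended first in codimension one, using a local universal
family of flat bundles, and then in codimension two.

We replace these steps by one construction. A flag in $E_p$ determines Hecke
modifications $A\subset E\subset B$ of degrees $-1$ and $1$. Stability means
that $B$ is stable in one chamber, and that $A$ is stable in the other. In
either case the bundles lying between $A$ and $B$ trace out a line in $|3p|$
through the point given by $E$. This point and this line are defined without
reference to the weights, and we show that they identify each of $M^\pm$ with
the flag variety of $|3p|$ (Theorem \ref{thm:main}). Thus no map has to be
extended. Besides the existence and smoothness of the moduli spaces, we use
only the classical Theorems \ref{thm:atiyah} and \ref{thm:tu} and textbook
algebraic geometry. No result of \cite{AKL} is used.

The tools have a history. The rational curve of bundles between $A$ and $B$ is
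the Hecke curve of Narasimhan and Ramanan \cite{NR}. Boden and Yokogawa
\cite[\S\S4--5]{BY} use Hecke modifications to change the degree and the
weights, and exhibit parabolic moduli spaces as flag bundles; our Proposition
\ref{prop:stability} and the first step of Theorem \ref{thm:main} follow that
pattern. In rank $2$, the reduction to Atiyah's stable bundle of degree $1$
and its degree $0$ subbundles is the method of \cite[\S\S3--4]{FV}, and the
analogue of Proposition \ref{prop:plane}(1) is in \cite[\S5]{Bo}. Friedman,
Morgan and Witten \cite[\S3]{FMW} give a closely related parametrization of
$|np|$ by extensions of Atiyah's bundles. What we add is the use of the Hecke
curve as a coordinate common to both chambers, together with a short argument
for Proposition \ref{prop:plane}.

\subsection{Recovering the curve}
By Theorem \ref{thmA}, the variety $M^\pm$ does not depend on $X$. As in the
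rank $2$ case \cite{FV}, the curve is found in the locus where stability
changes.

\begin{THM}[\cite{AKL}]\label{thmB}
The surface $\Sigma^\pm$ is the projectivization of the stable rank $2$ bundle
on $X$ with determinant $\cO_X(p)$. Two pointed elliptic curves are isomorphic
if and only if their pairs $(M^\pm,\Sigma^\pm)$ are isomorphic.
\end{THM}

\subsection{The automorphism group}
Alfaya and G\'omez \cite{AG} showed that in genus at least $6$ the
automorphisms of parabolic moduli spaces are \emph{modular}, that is, composed
of pullbacks, tensor products, dualization and Hecke modifications. The
following elliptic counterpart is proved in \cite{AKL} when
$\Aut(X,p)=\{\pm1\}$. Here $X$ is embedded in $\PP^2$ by $|3p|$.

\begin{THM}\label{thmC}
The group $\Aut(M^\pm,\Sigma^\pm)$ is the lift to $\PP(T\PP^2)$ of
$\Aut(\PP^2,X)=X[3]\rtimes\Aut(X,p)$, and all its elements are modular. If
$\Aut(X,p)=\{\pm1\}$, it has order $18$ and is generated by the tensor
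products with $3$-torsion line bundles and by dualization, where $M^-$ and
$M^+$ are identified by $\Psi$.
\end{THM}

\section{Rank 3 vector bundles on an elliptic curve}

In this section we recall the theorems of Atiyah and Tu, and then parametrize
Tu's moduli space by the Hecke modifications of a single bundle. We take $p$
as the origin of $X$, write $\sigma(x)=-x$, and put $L_x=\cO_X(x-p)$. The
fiber of a bundle $E$ at $p$ is denoted $E_p=E/E(-p)$. For a subspace
$V\subset E_p$, the \emph{Hecke modification} of $E$ along $V$ is the locally
free subsheaf
\[
E[V]=\ker(E\to E_p/V).
\]

\subsection{The theorems of Atiyah and Tu}

\begin{thm}[\cite{At}; see also \cite{Tu,HP}]\label{thm:atiyah}\leavevmode
\begin{enumerate}
\item If $\xi$ is a line bundle of degree prime to $r$, there is exactly one
stable bundle of rank $r$ and determinant $\xi$, up to isomorphism.
\item A semistable bundle of degree $0$ has a filtration by subbundles whose
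successive quotients are line bundles of degree $0$.
\end{enumerate}
\end{thm}

Let $E$ be semistable of rank $3$ with trivial determinant. The quotients in
(2) are its Jordan--H\"older factors $L_{x_1},L_{x_2},L_{x_3}$, and we set
\[
D(E)=x_1+x_2+x_3\in|3p|.
\]
Note that $D(E^*)=\sigma(D(E))$.

\begin{thm}[\cite{Tu}; see also {\cite[\S1]{FMW}}]\label{thm:tu}
The map $D$ identifies the coarse moduli space of semistable rank $3$ bundles
with trivial determinant with $|3p|$. In particular, $s\mapsto D(E_s)$ is a
morphism for every algebraic family $(E_s)$ of such bundles.
\end{thm}

\begin{lem}\label{lem:support}
A point $x$ belongs to $D(E)$ if and only if $\Hom(L_x,E)\neq0$.
\end{lem}

\begin{proof}
For $y\ne x$ we have $\Hom(L_x,L_y)=\Ext^1(L_x,L_y)=0$. So $\Hom(L_x,E)=0$ if
$x\notin D(E)$. Otherwise, let $F_i/F_{i-1}$ be the first quotient of the
filtration that is isomorphic to $L_x$. Then $\Ext^1(L_x,F_{i-1})=0$, so $L_x$
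lifts to $F_i\subset E$.
\end{proof}

\subsection{Hecke modifications of Atiyah's bundle}
Let $W$ be the stable bundle of rank $3$ with determinant $\cO_X(p)$. Its
stability says that
\begin{equation}\label{eq:W}
\text{every subsheaf of $W$ of rank $1$ or $2$ has degree at most $0$.}
\end{equation}
Hence for every plane $H\subset W_p$, the bundle $W[H]$ is semistable, and its
determinant is trivial. These bundles form a family over the projective plane
$\PP(W_p^*)$ of all such $H$, so we obtain a morphism
\[
\tau:\PP(W_p^*)\to|3p|,\qquad H\mapsto D(W[H]).
\]

\begin{prop}\label{prop:plane}\leavevmode
\begin{enumerate}
\item The morphism $\tau$ is an isomorphism.
\item For every one-dimensional subspace $K\subset W_p$, the set
$\{\tau(H):H\supset K\}$ is a pencil in $|3p|$. It has a base point if and
only if $W[K]$ is not stable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in X$. By Serre duality and stability,
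$\Ext^1(L_x,W)=\Hom(W,L_x)^*=0$. By Riemann--Roch, $\Hom(L_x,W)$ is therefore
spanned by one nonzero map. Let $V_x\subset W_p$ be the image of this map on
the fiber at $p$, so that $\dim V_x\le1$. For every subspace $V\subset W_p$ we
have
\begin{equation}\label{eq:hom}
\Hom(L_x,W[V])\ne0\iff V_x\subset V.
\end{equation}
In particular, by Lemma \ref{lem:support},
\begin{equation}\label{eq:incidence}
x\in\tau(H)\iff V_x\subset H.
\end{equation}

(1) By \eqref{eq:incidence}, every point of $X$ belongs to some $\tau(H)$, so
$\tau$ is not constant. A nonconstant morphism between projective planes is
finite and surjective. Again by \eqref{eq:incidence}, the fiber over a reduced
divisor $x_1+x_2+x_3$ is the set of planes containing
$V_{x_1}+V_{x_2}+V_{x_3}$. This is a linear subspace of $\PP(W_p^*)$. Being
finite and nonempty, it is one point. So $\tau$ is finite and birational with
smooth target, and hence an isomorphism.

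(2) An isomorphism between projective planes is linear, so the set in question
is a pencil. The planes containing $K$ intersect in $K$. Hence, by
\eqref{eq:incidence} and \eqref{eq:hom}, $x$ is a base point if and only if
$\Hom(L_x,W[K])\neq0$. In that case $W[K]$, which has degree $-1$, is not
stable. Conversely, if $W[K]$ is not stable, it has a subbundle $F$ of rank
$1$ or $2$ with $\deg F\ge0$. By \eqref{eq:W}, $F$ is semistable of degree
$0$, so it contains some $L_x$ by Theorem \ref{thm:atiyah}(2).
\end{proof}

\section{Rank 3 parabolic bundles with trivial determinant}

In this section we rewrite a parabolic bundle as a chain of three vector
bundles, and express stability in each chamber in terms of one end of the
chain.

\subsection{Parabolic bundles and chains}
We use the normalization of the weights from \cite{AKL}.

\begin{defi}
A \emph{parabolic bundle} $(E,\Eb)$ is a rank $3$ bundle $E$ with trivial
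determinant, together with a full flag
$0=E_{p,0}\subset E_{p,1}\subset E_{p,2}\subset E_{p,3}=E_p$. A \emph{weight}
is a real vector $\bmu=(\mu_1,\mu_2,\mu_3)$ with
\[
\mu_1\ge\mu_2\ge\mu_3,\qquad \mu_1-\mu_3<1,\qquad \mu_1+\mu_2+\mu_3=0.
\]
For a subbundle $F\subset E$, put
\[
J(F)=\{i: F_p\cap E_{p,i}\ne F_p\cap E_{p,i-1}\},\qquad
\pardeg F=\deg F+\sum_{i\in J(F)}\mu_i.
\]
We call $(E,\Eb)$ \emph{$\bmu$-stable} (resp.\ \emph{$\bmu$-semistable}) if
$\pardeg F<0$ (resp.\ $\le0$) for every subbundle $F$ of rank $1$ or $2$.
\end{defi}

Given $(E,\Eb)$, put $A=E[E_{p,2}]$ and $B=E[E_{p,1}]\otimes\cO_X(p)$. Then
\begin{equation}\label{eq:chain}
B(-p)\subset A\subset E\subset B,
\end{equation}
each inclusion has colength one, and $\det B\cong\cO_X(p)$. Conversely, every
such chain comes from a unique flag in $E_p$, namely
\begin{equation}\label{eq:flag}
\begin{aligned}
E_{p,1}&=B(-p)/E(-p)=\ker(E_p\to B_p),\\
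E_{p,2}&=A/E(-p)=\im(A_p\to E_p).
\end{aligned}
\end{equation}
We therefore write parabolic bundles as $(A\subset E\subset B)$. Reducing
\eqref{eq:chain} modulo $B(-p)$, we see that a parabolic bundle is the same
thing as a rank $3$ bundle $B$ of determinant $\cO_X(p)$ with a full flag
$K\subset H\subset B_p$, where $A=B[K]$ and $E=B[H]$.

The \emph{dual} of $(E,\Eb)$ is $E^*$ with the flag
$E_{p,2}^\perp\subset E_{p,1}^\perp$. By \eqref{eq:flag}, its chain is
$(B^*\subset E^*\subset A^*)$.

\subsection{Stability in the two chambers}\label{sec:chambers}

\begin{prop}\label{prop:stability}
If $\mu_2\ne0$, then $\bmu$-semistability and $\bmu$-stability of
$(A\subset E\subset B)$ coincide. They are equivalent to the stability of $B$
if $\mu_2<0$, and to the stability of $A$ if $\mu_2>0$.
\end{prop}

\begin{proof}
The bundles $A,E,B$ agree away from $p$, so their subbundles correspond
bijectively. Let $F_A,F,F_B$ be corresponding subbundles of rank $1$ or $2$,
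and let $J=J(F)$. We have $F_A=\ker(F\to E_p/E_{p,2})$ and
$F_B(-p)=\ker(F\to E_p/E_{p,1})$. Since $3\in J$ means
$F_p\not\subset E_{p,2}$ and $1\in J$ means $E_{p,1}\subset F_p$, this gives
\[
\deg F_A=\begin{cases}\deg F-1&\text{if }3\in J,\\
\deg F&\text{if }3\notin J,\end{cases}
\qquad
\deg F_B=\begin{cases}\deg F+1&\text{if }1\in J,\\
\deg F&\text{if }1\notin J.\end{cases}
\]
The number $w=\sum_{i\in J}\mu_i=-\sum_{i\notin J}\mu_i$ equals $\pm\mu_k$ for
some $k$, so $|w|<1$.

If $\mu_2<0$, then also $\mu_3<0$, so $w>0$ when $1\in J$ and $w<0$ otherwise.
Thus $\pardeg F$ is not an integer, and $\lceil\pardeg F\rceil=\deg F_B$.
Hence $\pardeg F<0$ if and only if $\deg F_B\le0$, that is, $F_B$ has slope
less than $1/3$.

If $\mu_2>0$, then also $\mu_1>0$, so $w<0$ when $3\in J$ and $w>0$ otherwise.
Thus $\pardeg F$ is not an integer, and $\lfloor\pardeg F\rfloor=\deg F_A$.
Hence $\pardeg F<0$ if and only if $\deg F_A\le-1$, that is, $F_A$ has slope
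less than $-1/3$.
\end{proof}

When stability and semistability coincide, the stable parabolic bundles have a
smooth projective coarse moduli space \cite{MS,MY}. We denote it by $M^-$ for
$\mu_2<0$ and by $M^+$ for $\mu_2>0$. So, as sets of isomorphism classes,
\[
M^-=\{B\text{ stable}\},\qquad M^+=\{A\text{ stable}\},\qquad
\Ugen=\{A\text{ and }B\text{ stable}\}.
\]
Dualization works in families and exchanges the two ends of a chain. It
therefore gives an isomorphism $\delta:M^+\to M^-$ with
$\delta(\Sigma^+)=\Sigma^-$.

\section{Geometry of the moduli spaces}

In this section we identify both moduli spaces with one incidence variety and
prove Theorem \ref{thmA}.

\subsection{The incidence variety}\label{sec:incidence}
Embed $X$ in $\PP^2$ as a smooth cubic by $|3p|$, so that $|3p|$ is the plane
$\Pd$ of lines. Let
\[
I=\{(q,D)\in\PP^2\times\Pd: q\in D\},
\]
with projections $\pi:I\to\PP^2$ and $\check\pi:I\to\Pd$, and let
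$\Sigma=\pi^{-1}(X)$. We identify a point $q$ with the pencil
$\Lambda\subset|3p|$ cut out by the lines through $q$. Then $I$ is the flag
variety of pairs $(\Lambda,D)$ with $D\in\Lambda\subset|3p|$, and $\Sigma$ is
the locus where $\Lambda$ has a base point.

A line through a point of a plane is the same thing as a tangent direction at
that point. So each of $\pi$ and $\check\pi$ is the projectivized tangent
bundle of its base. Every automorphism of $X$ that preserves $\cO_X(3p)$, for
instance $\sigma$, acts linearly on $|3p|$ and hence acts on the pair
$(I,\Sigma)$.

\subsection{The Hecke pencil of a parabolic bundle}
Let $(A\subset E\subset B)$ belong to $M^-$ or to $M^+$. Every sheaf $E'$ with
$A\subsetneq E'\subsetneq B$ is a semistable bundle with trivial determinant:
this follows from \eqref{eq:W} if $B$ is stable, and by duality if $A$ is
stable. In particular, the morphisms $\Pi^\pm:(E,\Eb)\mapsto D(E)$ are defined.

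\begin{defi}
The \emph{Hecke pencil} of $(A\subset E\subset B)$ is the subset
\[
\Lambda(A,B)=\{D(E'):A\subsetneq E'\subsetneq B\}\subset|3p|.
\]
We put $\Theta(A\subset E\subset B)=(\Lambda(A,B),D(E))$.
\end{defi}

\begin{thm}\label{thm:main}
The set $\Lambda(A,B)$ is a pencil, and $\Theta$ defines isomorphisms
$\Theta^\pm:M^\pm\to I$ such that $\check\pi\circ\Theta^\pm=\Pi^\pm$ and
$\Theta^\pm(\Sigma^\pm)=\Sigma$.
\end{thm}

\begin{proof}
Let $\Fl(W_p)$ be the variety of full flags $K\subset H\subset W_p$. Modify
the pullback of $W$ to $\Fl(W_p)\times X$ along the two tautological
subbundles on $\Fl(W_p)\times\{p\}$. By \eqref{eq:flag} this gives a family of
parabolic bundles, and so a morphism
\[
f:\Fl(W_p)\to M^-,\qquad (K\subset H)\mapsto(W[K]\subset W[H]\subset W).
\]
For each point of $M^-$ there is an isomorphism $B\cong W$, by Theorem
\ref{thm:atiyah}(1). It is unique up to a scalar because $W$ is stable, and
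scalars act trivially on flags. So $f$ is bijective. As $M^-$ is smooth, $f$
is an isomorphism by Zariski's main theorem.

By definition,
\[
\Theta(f(K\subset H))=\bigl(\{\tau(H'):H'\supset K\},\ \tau(H)\bigr).
\]
This is the isomorphism $\Fl(W_p)\to I$ of flag varieties induced by the
isomorphism of planes $\tau$ of Proposition \ref{prop:plane}(1). Hence
$\Theta^-$ is an isomorphism. The locus $\Sigma^-$ is where $W[K]$ is not
stable, so $\Theta^-(\Sigma^-)=\Sigma$ by Proposition \ref{prop:plane}(2).

The bundles between $B^*$ and $A^*$ are the duals of those between $A$ and
$B$, and $D(E'^*)=\sigma(D(E'))$. Therefore
\begin{equation}\label{eq:duality}
\Theta^+=\sigma\circ\Theta^-\circ\delta,
\end{equation}
and the assertions for $M^+$ follow from those for $M^-$. The equality
$\check\pi\circ\Theta^\pm=\Pi^\pm$ holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
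(1) Each of $\Theta^\pm$ maps $\Ugen$ onto the dense open set
$I\setminus\Sigma$. The isomorphism $\Psi=(\Theta^+)^{-1}\circ\Theta^-$ maps
$\Sigma^-$ onto $\Sigma^+$. It is the identity on $\Ugen$, because the
definition of $\Theta$ does not involve the chamber.

(2) The isomorphism $\Theta^\pm$ identifies $\Pi^\pm$ with $\check\pi$, which
is the projectivized tangent bundle of the plane $|3p|$.

(3) The fiber of $\check\pi|_\Sigma$ over a line is its scheme-theoretic
intersection with the cubic $X$. So $\check\pi|_\Sigma$ is finite of degree
$3$, and is branched exactly over the tangent lines of $X$. These form the
dual curve, which by Pl\"ucker's formulas is a sextic with nine cusps.
\end{proof}

\section{Modularity of the automorphisms}

We first find the isomorphisms between pairs $(I,\Sigma)$, and then realize
them by operations on bundles. As in \cite{AKL}, the point is that both
fibrations of $I$ are preserved.

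\begin{lem}\label{lem:lift}
Let $X,X'\subset\PP^2$ be smooth cubics. The automorphisms of $I$ that map
$\pi^{-1}(X)$ onto $\pi^{-1}(X')$ are exactly the lifts
$(q,D)\mapsto(g(q),g(D))$ of the elements $g\in\mathrm{PGL}_3(\C)$ with
$g(X)=X'$.
\end{lem}

\begin{proof}
Let $\Phi$ be such an automorphism. Then $\Phi^*$ fixes the class $\cO_I(3,0)$
of the two divisors and the canonical class $\cO_I(-2,-2)$. Since
$\Pic(I)\cong\Z^2$ has no torsion, it fixes $\cO_I(1,0)$ and $\cO_I(0,1)$. The
complete linear systems of these two bundles define $\pi$ and $\check\pi$.
Hence $\Phi(q,D)=(g(q),h(D))$ for projective transformations $g$ and $h$. As
$q\in D$ implies $g(q)\in h(D)$, the line $h(D)$ is $g(D)$. Finally, the lift
of $g$ maps $\pi^{-1}(X)$ onto $\pi^{-1}(X')$ if and only if $g(X)=X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thm:main} and Lemma \ref{lem:lift}, $\Aut(M^\pm,\Sigma^\pm)$
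is the lift of $\Aut(\PP^2,X)$. The latter is the group of automorphisms of
the curve $X$ that preserve $\cO_X(3p)$. These are the maps $x\mapsto u(x)+t$
with $u\in\Aut(X,p)$ and $t\in X[3]$.

Tensoring a chain with $L_t$, or pulling it back by $u^{-1}$, does the same to
every intermediate bundle $E'$. We have $L_x\otimes L_t\cong L_{x+t}$ and
$(u^{-1})^*L_x\cong L_{u(x)}$. So under $\Theta^\pm$ these two operations
become the lifts of $x\mapsto x+t$ and of $u$, and they generate the whole
group. By \eqref{eq:duality}, dualization becomes the lift of $\sigma$, which
gives the last assertion.
\end{proof}

\section{The Torelli theorem}

It remains to identify the ruled surface $\pi:\Sigma\to X$ and to recover the
pointed curve.

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thm:main} and Section \ref{sec:incidence}, we have
$\Sigma^\pm\cong\Sigma=\PP(Q)$, where $Q=T\PP^2(-1)|_X$. The Euler sequence
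\[
0\to\cO_X(-3p)\to\cO_X^{\oplus3}\to Q\to0
\]
shows that $\det Q\cong\cO_X(3p)$ and that every quotient line bundle $N$ of
$Q$ is globally generated. Moreover $N$ is nontrivial, since a surjection
$Q\to\cO_X$ would give a nonzero linear form vanishing on $X$. As $X$ has
genus one, it follows that $\deg N\ge2>3/2$. So $Q$ is stable, and $Q(-p)$ is
the stable rank $2$ bundle with determinant $\cO_X(p)$.

Isomorphic pointed curves have isomorphic pairs. Conversely, if the pairs of
$(X,p)$ and $(X',p')$ are isomorphic, then Theorem \ref{thm:main} and Lemma
\ref{lem:lift} give an isomorphism $X\to X'$. After composition with a
translation, it sends $p$ to $p'$.
\end{proof}

\end{document}
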